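\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\va}{\mathbf a}
\newcommand{\vj}{\mathbf j}
\newcommand{\vk}{\mathbf k}
\newcommand{\vn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vz}{\mathbf z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\near}[1]{\left\lfloor #1\right\rceil}

\begin{document}

\title[Polynomial sequences on self-similar sets]
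{Poissonian correlations of polynomial sequences on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the natural measure on the middle-third Cantor set or, more
generally, a non-atomic self-similar measure on the line whose contraction
ratios are, up to sign, powers of one algebraic number. We prove that for every
$\ell\ge2$ and every integer polynomial $P$ whose degree is large enough in terms
of $\mu$ and $\ell$, the sequence $\alpha P(n)$ modulo one has Poissonian
$\ell$-point correlation for $\mu$-almost all $\alpha$. The dimension of $\mu$
may be arbitrarily small, and its Fourier transform need not tend to zero.

We also show that Weyl sums of large degree have square root cancellation at
$\mu$-almost all points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(x_n)$ be a real sequence and let $\ell\ge2$. For a test function $f$ on
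$\R^{\ell-1}$, the \emph{$\ell$-point correlation sum} is
$$
R_\ell(f,N)=\frac1N\sum_{\vn}\ \sum_{\vk\in\Z^{\ell-1}}
f\Bigl(\bigl(N(x_{n_i}-x_{n_{i+1}}+k_i)\bigr)_{i=1}^{\ell-1}\Bigr),
$$
where $\vn$ runs over the $\ell$-tuples of distinct integers in $[1,N]$. The
sequence has \emph{Poissonian $\ell$-point correlation} if
$$
\lim_{N\to\infty}R_\ell(f,N)=\int_{\R^{\ell-1}}f(\vx)\,d\vx
$$
for every continuous $f$ of compact support. Independent uniformly distributed
points have this property almost surely.

Rudnick and Sarnak~\cite{RS} proved that for $d\ge2$ the sequence $\alpha n^d$
has Poissonian pair correlation ($\ell=2$) for Lebesgue almost all $\alpha$.
They predicted Poissonian behaviour for every $\alpha$ which is poorly
approximable by rationals. Lutsko, Rome and Technau~\cite{LRT} have recently
extended the metric theorem to all $\ell\ge3$, provided that
$d>(2\ell)^{4\ell}$.

\subsection{Previous results and questions}

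A line of research going back to Cassels~\cite{Cas} and Mahler~\cite{Mah} asks
which properties of almost all real numbers are shared by almost all points of
the middle-third Cantor set. B\'enard, He and Zhang~\cite{BHZ} have shown that
Khintchine's theorem is one of them, and Chow and Yu~\cite{CY} have done the
same for approximation by dyadic rationals. For the local statistics of
polynomial sequences the problem reads as follows.

\begin{question}\label{q:main}
Let $\mu$ be the middle-third Cantor measure, or another self-similar measure.
Does $\alpha n^d$ have Poissonian $\ell$-point correlation for $\mu$-almost all
$\alpha$, at least when $d$ is large?
\end{question}

For the Cantor measure we know of no pair $(\ell,d)$ for which this has been
established. There are two usual ways to pass from the Lebesgue measure to a
singular one, and neither of them applies.

The first uses dimension. Aistleitner, Larcher and Lewko~\cite{ALL} show that the
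exceptional set in the theorem of Rudnick and Sarnak has Hausdorff dimension at
most $1-1/(d+3)$. For general $\ell$, the result of~\cite{LRT} is extended in the
same paper to measures with finite $s$-energy for every $s<1$, which have
dimension one. The Cantor set has dimension only $\log2/\log3$.

The second uses Fourier decay. For instance, Chen and
Shparlinski~\cite{ChSh} obtain square root cancellation in Weyl sums of degree
$d$, almost everywhere, for measures on the $d$-dimensional torus whose Fourier
transform decays with exponent at least $1/d$. The Cantor measure has no decay at
all, since $\hmu(3^k)=\hmu(1)\ne0$ for all $k\in\N$.

\subsection{Large Fourier coefficients and sparse expansions}

We answer Question~\ref{q:main} in the affirmative for every $\ell$ and all large
$d$, for a class of self-similar measures which contains all missing-digit
measures.

A Fourier coefficient $\hmu(\xi)$ can be large only if $\xi$ has a sparse digit
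expansion. The frequencies which occur in the variance of $R_\ell(f,N)$ are
$$
j_1P(n_1)+\ldots+j_sP(n_s),\qquad |j_i|,\,n_i\le N,\quad s=2\ell,
$$
and we have to show that they are rarely sparse. When $d$ is large, the relevant
sparse integers outnumber these frequencies, so it is not enough to count them.

We use the linearity in $j_1,\ldots,j_s$ instead. Lemma~\ref{lem:inverse} says
that if many combinations of $s$ given integers are sparse, then several
independent combinations lie in the span of a few fixed integers, with rational
coefficients of small height. The determinant method shows that a polynomial of
large degree takes very few values in such a span.

\subsection{Notation and conventions}

We write $\e(x)=\exp(2\pi ix)$ and $\hmu(\xi)=\int\e(-\xi\alpha)\,d\mu(\alpha)$.
A nearest integer to $x$ is denoted by $\near{x}$, and $\|x\|=|x-\near{x}|$. For a
vector $\vv$ we let $|\vv|$ be its maximum norm, and we put
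$P(\vn)=(P(n_1),\ldots,P(n_s))$.

The parameter $N$ is always large. The constants implied by $\ll$, $\asymp$ and
$O$ may depend on the measure, the polynomial and other fixed parameters. The
positive constants $c$, $C$, $C_1$, and the implied constants which appear
\emph{in exponents of $N$}, depend only on $\mu$ and $s$. In particular they do
not depend on the degree $d$. The value of $C$ may change from line to line.

\section{Main results}

\subsection{Correlations}

Take finitely many maps $\varphi_a(x)=r_ax+t_a$ with $t_a\in\R$ and $0<|r_a|<1$,
and positive weights $p_a$ with sum one. The associated \emph{self-similar
measure} is the unique probability measure on $\R$ with
$\mu=\sum_ap_a\,\mu\circ\varphi_a^{-1}$.

\begin{definition}
We call $\mu$ admissible if the maps $\varphi_a$ have no common fixed point and
there is a real algebraic number $\beta>1$ such that $|r_a|=\beta^{-m_a}$ with
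$m_a\in\N$ for every $a$.
\end{definition}

No separation condition is imposed, and the translations and weights are
otherwise arbitrary. Missing-digit measures and Bernoulli convolutions with
algebraic parameter are admissible. By the results of Li and
Sahlsten~\cite{LS} and Br\'emont~\cite{Bre}, so is every non-atomic self-similar
measure with positive ratios whose Fourier transform does not tend to zero.

\begin{theorem}\label{thm:corr}
For every admissible measure $\mu$ and every $\ell\ge2$ there is $d_0(\mu,\ell)$
with the following property. Let $P\in\Z[X]$ have degree at least
$d_0(\mu,\ell)$, let $(h_n)$ be a strictly increasing sequence of positive
integers with $h_n\le n^{1+o(1)}$, and let $(y_n)$ be any real sequence. Then for
$\mu$-almost all $\alpha$ the sequence
$$
x_n=\alpha P(h_n)+y_n
$$
has Poissonian $\ell$-point correlation.
\end{theorem}

\begin{example}
Fix $\ell$ and let $d$ be large. For almost every $\alpha$ in the middle-third
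Cantor set, the sequence $\alpha n^d$ has Poissonian correlations of all orders up
to $\ell$. So does the sequence $\alpha p^d$, where $p$ runs over the primes.
\end{example}

The Lebesgue measure on $[0,1]$ is admissible too. In this case
Theorem~\ref{thm:corr} extends the theorem of~\cite{LRT} from monomials to all
polynomials, although without an explicit bound on the degree.

\subsection{Mean values of Fourier coefficients}

The main ingredient of Theorem~\ref{thm:corr} is the following estimate. The sum
in it has about $N^{2s}$ terms, so the saving exceeds the square root of the
number of terms, even though absolute values are taken.

\begin{theorem}\label{thm:mean}
Let $\mu$ be admissible and let $s\ge1$. If the degree of $P\in\Z[X]$ is large
enough in terms of $\mu$ and $s$, then for some $\eta>0$ we have
$$
\sum_{\vn\in\{1,\ldots,N\}^s}\
\sum_{\substack{\vj\in\Z^s,\ |\vj|\le N\\ \vj\cdot P(\vn)\ne0}}
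\bigl|\hmu(\vj\cdot P(\vn))\bigr|\ll N^{s-\eta}.
$$
\end{theorem}

\subsection{Weyl sums}

An individual Weyl sum involves no average over $\vj$, and we treat it by a
separate argument.

\begin{theorem}\label{thm:weyl}
Let $\mu$ be admissible. There is $\eta=\eta(\mu)>0$ such that if the degree of
$P\in\R[X]$ is large enough in terms of $\mu$, then
\begin{equation}\label{eq:offdiag}
\sum_{1\le m<n\le N}\bigl|\hmu(P(n)-P(m))\bigr|\ll N^{1-\eta}.
\end{equation}
Moreover, for any complex weights with $|a_n|\le n^{o(1)}$ and for $\mu$-almost
all $\alpha$,
$$
\Bigl|\sum_{n=1}^Na_n\e(\alpha P(n))\Bigr|\le N^{1/2+o(1)}.
$$
\end{theorem}

By~\eqref{eq:offdiag}, the unweighted sum has mean square $N+O(N^{1-\eta})$ with
respect to $\mu$. Thus the exponent $1/2$ is exact in mean square.

\section{Preliminaries}

\subsection{The Fourier transform and digits}

Let $\mu$ be admissible. Two of the maps have different fixed points, and hence do
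not commute. After replacing the system by its second iterate, we may therefore
assume that
$$
r_1=r_2,\qquad p_1=p_2,\qquad \tau_0=t_1-t_2\ne0.
$$
After replacing $\beta$ by a power, we may also assume that the $m_a$ have
greatest common divisor one.

The next bound is essentially due to Varj\'u and Yu~\cite{VY}. We include the
short proof.

\begin{lemma}\label{lem:product}
For some $c_0=c_0(\mu)>0$ and all $\xi\in\R$ we have
$$
|\hmu(\xi)|\ll\exp\Bigl(-c_0\sum_{k\ge0}\|\tau_0\xi\beta^{-k}\|^2\Bigr).
$$
\end{lemma}

\begin{proof}
Put $F(k)=|\hmu(\xi\beta^{-k})|$ and $\lambda_k=|\cos(\pi\tau_0\xi\beta^{-k})|$.
Since $|\hmu|$ is even, self-similarity gives
$$
F(k)\le2p_1\lambda_kF(k+m_1)+\sum_{a\ne1,2}p_aF(k+m_a).
$$
Consider the random walk which starts at $0$, and at each step chooses the letter
$a$ with probability $p_a$ and moves by $m_a$. Let $X_k=\lambda_k$ if the walk
visits $k$ and leaves it by the letter $1$ or $2$, and let $X_k=1$ otherwise.
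Iterating the inequality, we get $F(0)\le\mathbb E\prod_kX_k$.

Choose $R>\max m_a$ so large that every integer in $[R-\max m_a,R]$ is a sum of
steps $m_a$. Let $k\ge R$, and condition on the walk up to the first time it
exceeds $k-R$. This determines $X_i$ for $i\le k-R$, while the conditional
probability of visiting $k$ is at least some $p_*=p_*(\mu)>0$. The conditional
expectation of $X_k$ is therefore at most
$$
1-2p_1p_*(1-\lambda_k)\le\exp\bigl(-8p_1p_*\|\tau_0\xi\beta^{-k}\|^2\bigr).
$$
It remains to keep only the factors with $k\ge R$ in the most favourable residue
class modulo $R$.
\end{proof}

Let $K=\Q(\beta)\subseteq\R$, let $g=[K:\Q]$, and let $\cO$ be the ring of
integers of $K$. By the \emph{other conjugates} of an element of $K$ we mean its
images under the $g-1$ embeddings of $K$ into $\mathbb C$ other than the
inclusion.

\begin{lemma}\label{lem:digits}
There are a real number $\tau\ne0$, a finite set $\mathcal U\subseteq K$ and maps
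$\kappa_k:\R\to\cO$ and $u_k:\R\to\mathcal U$, $k\ge0$, with the following
properties. The implied constants depend only on $\mu$.
\begin{itemize}
\item[(i)] The other conjugates of $\kappa_k(\xi)$ are $O(1)$. If
$\beta^k>C|\xi|$, then $\kappa_k(\xi)=u_k(\xi)=0$.
\item[(ii)] For $0\le k'\le k$ we have
\begin{equation}\label{eq:expand}
\tau\xi=\beta^k\kappa_k(\xi)+\sum_{k'\le i<k}u_i(\xi)\beta^i+O(\beta^{k'}).
\end{equation}
\item[(iii)] If $T(\xi)=\#\{k\ge0:~u_k(\xi)\ne0\}$, then
\begin{equation}\label{eq:decay}
|\hmu(\xi)|\ll\exp(-cT(\xi)).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega_0,\ldots,\omega_{g-1}$ be the basis of $K$ dual to
$1,\beta^{-1},\ldots,\beta^{1-g}$ under the trace form. For an embedding $\sigma$,
the sum $\sum_l\beta^{-l}\sigma(\omega_l)$ equals $1$ if $\sigma$ is the inclusion
and $0$ otherwise. Choose $q_0\in\N$ with $q_0\omega_l\in\cO$ for all $l$, put
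$\tau=q_0\tau_0$, and define
$$
\kappa_k(\xi)=q_0\sum_{l=0}^{g-1}\near{\tau_0\xi\beta^{-k-l}}\omega_l,
\qquad u_k(\xi)=\kappa_k(\xi)-\beta\kappa_{k+1}(\xi).
$$
Write $\delta_k=\max_{0\le l\le g}\|\tau_0\xi\beta^{-k-l}\|$. For $i=k$ and
$i=k+1$ we have $\kappa_i(\xi)=\tau\xi\beta^{-i}+O(\delta_k)$, and the other
conjugates of $\kappa_i(\xi)$ are $O(\delta_k)$. Property~(i) is now clear,
and~(ii) follows by telescoping.

All conjugates of $u_k(\xi)$, including $u_k(\xi)$ itself, are $O(\delta_k)$. As
$u_k(\xi)$ belongs to the fixed fractional ideal $\cO+\beta\cO$, it lies in a
finite set, and it vanishes unless $\delta_k\gg1$. Hence~(iii) follows from
Lemma~\ref{lem:product}.
\end{proof}

We call $u_k(\xi)$ the \emph{digits} of $\xi$. From now on $c$ denotes the
constant in~\eqref{eq:decay}.

\subsection{Sparse words and heights}

As in the method of Erd\H os~\cite{Erd} and Kahane~\cite{Kah}, we count words with
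few non-zero letters. We have $\sum_{i\le y}\binom Li\le(eL/y)^y$ for $0<y\le L$.
Thus, for any $y>0$, the number of words of length $L$ over $\mathcal U$ with at
most $y$ non-zero letters does not exceed
\begin{equation}\label{eq:words}
\bigl(C(1+L/y)\bigr)^y.
\end{equation}

For $H\ge1$, let $\cK(H)$ be the set of fractions $y/q$ with $q\in\N$ and
$y\in\cO$ such that $q$ and the other conjugates of $y$ are at most $H$ in
absolute value. The size of $y$ itself is not restricted. We also fix an integral
basis $\vartheta_1,\ldots,\vartheta_g$ of $\cO$.

\begin{lemma}\label{lem:height}
Let $\theta=y/q\in\cK(H)$ as above and let $\theta'\in\cK(H')$.
\begin{itemize}
\item[(i)] We have $\theta-\theta'\in\cK(2HH')$, and $\beta^k\theta\in\cK(C^kH)$
for $k\ge0$.
\item[(ii)] If $|\theta|<H^{-g}$, then $\theta=0$.
\item[(iii)] If $|\theta|\le H$, then the coordinates of $y$ in the integral basis
are $O(H^2)$.
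\end{itemize}
\end{lemma}

\begin{proof}
Part~(i) follows by clearing denominators. In~(ii) the norm of $y$ is an integer
of absolute value less than one. In~(iii) all conjugates of $y$ are at most $H^2$
in absolute value.
\end{proof}

\subsection{Polynomial values in spans of small height}

We need the determinant method in the following form, see
Broberg~\cite[Theorem~1]{Bro} and H.~Chen~\cite[Theorem~A]{HC}. (The latter
theorem is stated for regular points. The singular points lie on one more
hypersurface of bounded degree.)

\begin{lemma}\label{lem:cover}
Let $Z\subseteq\mathbb A^m$ be a geometrically irreducible variety over $\Q$, of
dimension $r\ge1$ and degree $D$, and let $\varepsilon>0$ and $H\ge1$. The integer
points of $Z$ in $[-H,H]^m$ are covered by $O(H^{(r+1)D^{-1/r}+\varepsilon})$
hypersurfaces of degree $O(1)$, none of which contains $Z$. The implied constants
depend only on $m$, $D$ and $\varepsilon$.
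\end{lemma}

For $\va\in\Z^m$, let $\langle\va\rangle_H$ be the set of integers $z$ such that
$$
qz=y_1a_1+\ldots+y_ma_m
$$
for some integers $1\le q\le H$ and $|y_i|\le H$. We put
$$
\gamma(m,d)=(m+2)^2d^{-1/(m+1)}.
$$
In the next proof we iterate Lemma~\ref{lem:cover}, following Salberger and
Wooley~\cite{SW}; see also~\cite{LRT}.

\begin{lemma}\label{lem:span}
Let $P\in\Z[X]$ have degree $d\ge1$. Uniformly in $\va\in\Z^m$, there are
$O(H^{\gamma(m,d)})$ integers $1\le n\le H$ with $P(n)\in\langle\va\rangle_H$.
\end{lemma}

\begin{proof}
Each such $n$ is the first coordinate of an integer point
$(x,q,y_1,\ldots,y_m)\in[-H,H]^{m+2}$ with $q\ne0$ on the hypersurface
$$
qP(x)=a_1y_1+\ldots+a_my_m.
$$
Call an irreducible subvariety $Z$ of this hypersurface over $\overline\Q$
\emph{relevant} if $x$ is not constant on $Z$ and $q$ is not identically zero on
$Z$. A subvariety which is not relevant accounts for at most one value of $n$.

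A relevant $Z$ has degree at least $d$. Indeed, for generic $t$ the linear form
$\sum_ia_iy_i-tq$ restricts to the non-zero function $q(P(x)-t)$ on $Z$. Its zero
set contains the fibres of $x$ over the $d$ distinct roots of $P(x)=t$. These
fibres are non-empty, disjoint and of codimension one in $Z$. So a proper
hyperplane section of $Z$ has at least $d$ components, and the claim follows from
B\'ezout's theorem.

Start with the components of the hypersurface, and let
$\varepsilon=d^{-1/(m+1)}$. Replace each relevant $Z$ which is defined over $\Q$
by the components of its intersections with the hypersurfaces of
Lemma~\ref{lem:cover}. Replace any other relevant $Z$ by the components of its
intersection with a distinct Galois conjugate. No integer point of the box is
lost, the dimensions drop, the degrees remain bounded in terms of $m$ and $d$, and
the number of varieties is multiplied by $O(H^{(m+3)\varepsilon})$. After $m+1$
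rounds no relevant variety is left. Since
$(m+1)(m+3)\varepsilon\le\gamma(m,d)$, the result follows.
\end{proof}

\begin{cor}\label{cor:rank}
Let $1\le k\le s$, $H\ge N$ and $\va\in\Z^m$. Consider the
$\vn\in\{1,\ldots,N\}^s$ for which there are $k$ linearly independent vectors
$\vv\in\Z^s$ with $|\vv|\le H$ and $\vv\cdot P(\vn)\in\langle\va\rangle_H$.
Uniformly in $\va$, their number is
$$
O\bigl(N^{s-k}H^{2s^2\gamma(m+s,d)}\bigr).
$$
\end{cor}

\begin{proof}
After clearing denominators we have $k$ independent linear equations in
$P(n_1),\ldots,P(n_s)$, with integer coefficients of size at most $H^2$. Up to a
permutation of the variables, the first $k\times k$ minor is non-zero. By Cramer's
rule,
$$
P(n_i)\in\langle\va,P(n_{k+1}),\ldots,P(n_s)\rangle_{s!H^{2s}},
\qquad i=1,\ldots,k.
$$
Now fix $n_{k+1},\ldots,n_s$ and apply Lemma~\ref{lem:span} to each of
$n_1,\ldots,n_k$.
\end{proof}

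\section{Proofs of results on correlations}

In this section and the next we put
$$
M=\lceil\log N/\log\beta\rceil\qquad\text{and}\qquad b=\beta^M,
$$
so that $N\le b\le\beta N$.

\subsection{An inverse theorem for sparse combinations}

The point of the following lemma is that $m$, $H$ and $D$ do not depend on $d$.

\begin{lemma}\label{lem:inverse}
Let $s,d,B\in\N$ and $t>0$, and let $N$ be large. For a suitable $C=C(\mu,s)$, put
$$
H=N^{CB^2}\qquad\text{and}\qquad D=\bigl(C(1+B/t)\bigr)^{(t/B)\log N}.
$$
There is a family $\mathcal F$ of at most $2^{d+3}$ integer tuples, each of length
$m\le CB$, with the following property. Let $\vz\in\Z^s$ with $|\vz|\le N^{d+1}$,
and let
$$
J=\{\vj\in\Z^s:~|\vj|\le N,\ T(\vj\cdot\vz)\le t\log N\}.
$$
Then for some $0\le k\le s$ and some $\va\in\mathcal F$ we have
$$
\#J\le2^{d+3}D^s(2N+1)^k,
$$
and there are $k$ linearly independent vectors $\vv\in\Z^s$ with $|\vv|\le2N$ and
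$\vv\cdot\vz\in\langle\va\rangle_H$.
\end{lemma}

\begin{proof}
Let $w=w(\mu,s)$ be a positive integer, to be chosen in Step~3. We use the
overlapping windows of digit positions
$$
W_i=[iM,(i+w)M),\qquad i=0,\ldots,d+3.
$$

{\bf Step 1: a subspace common to all good windows.}
Call $i$ \emph{bad} for $\vj\in J$ if $\vj\cdot\vz$ has more than $(t/B)\log N$
non-zero digits in $W_i$, and \emph{good} otherwise. Each position lies in at most
$w$ windows, so fewer than $wB$ indices are bad. The index $d+3$ is good by
Lemma~\ref{lem:digits}~(i). Choose $J'\subseteq J$ with $\#J'\ge2^{-d-3}\#J$ whose
elements all have the same bad indices.

For a good $i$, write $\vj\sim_i\vj'$ if $\vj\cdot\vz$ and $\vj'\cdot\vz$ have the
same digits in $W_i$. By~\eqref{eq:words}, this relation has at most $D$ classes
on $J'$. Let $V$ be the rational span of $J'-J'$. If, for some good $i$, the
differences $\vj-\vj'$ with $\vj\sim_i\vj'$ do not span $V$, then we replace $J'$
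by its largest $\sim_i$-class. This lowers $\dim V$, so it happens at most $s$
times.

We end with a set $J'$ of size at least $2^{-d-3}D^{-s}\#J$ such that, for
\emph{every} good $i$, the space $V$ is spanned by differences of
$\sim_i$-equivalent elements of $J'$. Let $k=\dim V$. As $J'$ lies in a translate
of $V$, we have $\#J'\le(2N+1)^k$, which gives the bound for $\#J$.

It remains to show that $\vv\cdot\vz\in\langle\va\rangle_H$ for every non-zero
$\vv\in J'-J'$, with a tuple $\va$ which depends only on the set of bad indices.
We fix such a vector $\vv$.

{\bf Step 2: an approximation in each good window.}
If $\vj\sim_i\vj'$, then subtracting two instances of~\eqref{eq:expand} gives
$$
\tau(\vj-\vj')\cdot\vz=
b^{i+w}\bigl(\kappa_{(i+w)M}(\vj\cdot\vz)-\kappa_{(i+w)M}(\vj'\cdot\vz)\bigr)
+O(b^i).
$$
By Step~1 and Cramer's rule, some multiple $q\vv$ with $1\le q\ll N^s$ is a
combination of $k$ such differences $\vj-\vj'$, with integer coefficients of size
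$O(N^s)$. Hence for each good $i$ there is $\theta_i\in\cK(N^{s+1})$ with
\begin{equation}\label{eq:approx}
|\tau\,\vv\cdot\vz-b^{i+w}\theta_i|\le N^{s+1}b^i.
\end{equation}
By Lemma~\ref{lem:digits}~(i), this construction gives $\theta_{d+3}=0$.

{\bf Step 3: neighbouring approximations coincide.}
Let $i<d+3$ be good, let $i+h$ be the next good index, and put
$\zeta_i=\theta_i-b^h\theta_{i+h}$. By Lemma~\ref{lem:height}~(i)
and~\eqref{eq:approx},
\begin{equation}\label{eq:zeta}
\zeta_i\in\cK(N^{C_1h})\qquad\text{and}\qquad|\zeta_i|\le2N^{s+1}b^{h-w},
\end{equation}
where $C_1$ does not depend on $w$. We choose $w\ge gC_1+s+3$. If $h=1$, then
$|\zeta_i|<N^{-gC_1}$, and so $\zeta_i=0$ by Lemma~\ref{lem:height}~(ii).

{\bf Step 4: an exact relation.}
Let $I$ be the set of good $i<d+3$ for which $i+1$ is bad, so that $\#I<wB$. The
least good index $i_0$ is smaller than $wB$. By Step~3 and telescoping,
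$b^{i_0+w}\theta_{i_0}=\sum_{i\in I}b^{i+w}\zeta_i$. Thus~\eqref{eq:approx} yields
\begin{equation}\label{eq:lacunary}
\Bigl|\tau\,\vv\cdot\vz-\sum_{i\in I}b^{i+w}\zeta_i\Bigr|\le N^{O(B)}.
\end{equation}
In~\eqref{eq:zeta} we always have $h\le wB$. We apply
Lemma~\ref{lem:height}~(iii) and pass to a common denominator, which gives
$$
\zeta_i=\frac1q\sum_{l=1}^gy_{i,l}\vartheta_l,\qquad i\in I,
$$
with integers $q\ge1$ and $y_{i,l}$ of size $N^{O(B^2)}$. Put
$a_{i,l}=\near{b^{i+w}\vartheta_l/\tau}$. By~\eqref{eq:lacunary},
$$
q\,\vv\cdot\vz-\sum_{i\in I}\sum_{l=1}^gy_{i,l}a_{i,l}
$$
is an integer of size $N^{O(B^2)}$. Therefore $\vv\cdot\vz\in\langle\va\rangle_H$,
where $\va$ consists of $1$ and the numbers $a_{i,l}$. This tuple has length at
most $gwB+1$ and is determined by the set of bad indices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}}

Let $d=\deg P$ be large, and put
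$$
L=\log d\qquad\text{and}\qquad B=\lceil L^{1/2}\rceil.
$$
Let $\mathcal N(t)$ be the number of pairs $(\vj,\vn)$ with $|\vj|\le N$ and
$\vn\in\{1,\ldots,N\}^s$ for which $T(\vj\cdot P(\vn))\le t\log N$.

For each $\vn$ we apply Lemma~\ref{lem:inverse} with $\vz=P(\vn)$, and we sort the
$\vn$ according to the resulting $k$ and $\va$. For $m\le CB$ and large $d$ we
have
$$
2s^2\cdot CB^2\cdot\gamma(m+s,d)\le L^{-3},
$$
because $d^{-1/(m+s+1)}$ is exponentially small in $L^{1/2}$. By
Corollary~\ref{cor:rank}, each pair $(k,\va)$ therefore arises from
$O(N^{s-k+L^{-3}})$ vectors $\vn$. (This is trivial when $k=0$.) Hence
$$
\mathcal N(t)\ll D^sN^{s+L^{-3}}.
$$
For $t\ge L^{-2}$ we have $D=N^{O(tL^{-1/2}\log L)}$. Thus, if $d$ is large enough
in terms of $\mu$ and $s$, then
\begin{equation}\label{eq:Nt}
\mathcal N(t)\ll N^{s+ct/4}\qquad\text{for each fixed }t\ge L^{-2}.
\end{equation}

We now split the sum according to the size of $T=T(\vj\cdot P(\vn))$.

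{\bf Case 1: $T>(2s/c)\log N$.} By~\eqref{eq:decay}, these terms contribute $O(1)$
in total.

{\bf Case 2: $L^{-2}\log N<T\le(2s/c)\log N$.} We cover this range by $O(1)$
ranges $(t/2)\log N<T\le t\log N$ with $t\ge2L^{-2}$. By~\eqref{eq:decay}
and~\eqref{eq:Nt}, each of them contributes
$$
O\bigl(N^{s+ct/4-ct/2}\bigr)=O\bigl(N^{s-cL^{-2}/2}\bigr).
$$

{\bf Case 3: $T\le L^{-2}\log N$.} We apply~\eqref{eq:expand} with $k'=0$ and
$k=(d+3)M$. It shows that the integer $\xi=\vj\cdot P(\vn)$ is determined up to
$O(1)$ by its first $(d+3)M$ digits. By~\eqref{eq:words}, there are $N^{O(1/L)}$
possible values of $\xi$.

Fix one of them, with $\xi\ne0$. Suppose that for a given $\vn$ the solutions
$\vj$ of $\vj\cdot P(\vn)=\xi$ span a linear space of dimension $k\ge1$. Since
$\xi\ne0$, they lie in an affine space of dimension $k-1$, so there are
$O(N^{k-1})$ of them. By Corollary~\ref{cor:rank} with $\va=(\xi)$ and $H=N$,
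there are $O(N^{s-k+L^{-3}})$ such $\vn$. The contribution of this case is thus
$O(N^{s-1+O(1/L)})$.

For large $d$, the theorem follows with $\eta=cL^{-2}/2$.

\subsection{The zero frequency}

Theorem~\ref{thm:mean} omits the terms with $\vj\cdot P(\vn)=0$, which are the
ones that occur for the Lebesgue measure. For monomials they are treated
in~\cite{LRT}. The following argument applies to any polynomial.

\begin{lemma}\label{lem:zero}
Let $s=2\ell$, and let the degree of $P\in\Z[X]$ be large in terms of $\ell$.
Consider the $\vn\in\{1,\ldots,N\}^s$ in which $n_1,\ldots,n_\ell$ are distinct and
$n_{\ell+1},\ldots,n_s$ are distinct, and the non-zero $\vj\in\Z^s$ with
$|\vj|\le N$ and
\begin{equation}\label{eq:balanced}
j_1+\ldots+j_\ell=j_{\ell+1}+\ldots+j_s=0.
\end{equation}
The number of such pairs with $\vj\cdot P(\vn)=0$ is $O(N^{s-1/(8s^2)})$.
\end{lemma}

\begin{proof}
Put $\delta=1/(4s^2)$. For a given $\vn$, let $J$ be the set of solutions $\vj$,
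let $V$ be its span, and suppose that $k=\dim V\ge1$. By
Corollary~\ref{cor:rank} with $\va=(0)$, if $d=\deg P$ is large then there are
$O(N^{s-k+\delta/2})$ such $\vn$. Those with $\#J\le N^{k-\delta}$ contribute
$O(N^{s-\delta/2})$, as required.

Suppose that $\#J>N^{k-\delta}$, and put $R=CN^\delta$ with $C$ large. Cover
$V\cap[-N,N]^s$ by $O((N/R)^k)$ cubes of side $R$. One of them contains more than
$(R+1)^{k-1}$ points of $J$, and the differences of these points must span $V$. So
$V$ has a basis of integer vectors of size at most $R$, which leaves $O(N^{1/4})$
possibilities for $V$. Since $\#J\ll N^k$, it is enough to show that for each $V$
there are at most $N^{s-k-1/2+o(1)}$ vectors $\vn$ with $P(\vn)\perp V$.

Take a basis of $V$ in reduced echelon form. The equations $P(\vn)\perp V$ then
determine $k$ pivot variables, in $O(1)$ ways, from the $s-k$ free variables. Let
$\vv$ be the first basis vector. It satisfies~\eqref{eq:balanced}, so it has at
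least two non-zero entries, and exactly one of them belongs to a pivot variable.

If $\vv$ has exactly two non-zero entries, then they are opposite and lie in the
same half. The equation reads $P(x)=P(y)$ with positive integers $x\ne y$, and it
has $O(1)$ solutions. This gives $O(N^{s-k-1})$ vectors $\vn$.

Otherwise, we fix all free variables except two, $y$ and $z$, which occur in the
equation. It takes the form
\begin{equation}\label{eq:curve}
vP(x)+v'P(y)=u,\qquad u=u_0-v''P(z),\qquad vv'v''\ne0.
\end{equation}
A line contained in this curve in the $(x,y)$-plane has the form
$x=\lambda y+\nu$ with $\lambda\ne0$. Comparing the coefficients of $y^d$ leaves at
most $d$ values of $\lambda$. The coefficients of $y^{d-1}$ then determine $\nu$,
and hence $u$. So the curve contains a line for only $O(1)$ values of $z$, and
these give $O(N)$ pairs $(y,z)$.

For any other $z$, every component of~\eqref{eq:curve} has degree at least two. By
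the theorem of Bombieri and Pila~\cite{BP}, an absolutely irreducible plane curve
of degree $D\ge2$ has $O_{D,\varepsilon}(N^{1/D+\varepsilon})$ integer points in
$[1,N]^2$. Altogether there are at most $N^{3/2+o(1)}$ pairs $(y,z)$, which
completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corr}}

We use the variance method of~\cite{RS}. Let $F(x)=(\sin\pi x)^2/(\pi x)^2$ and
$$
\psi(\vx)=\prod_{i=1}^{\ell-1}\bigl(F(x_i)+F(x_i+1/2)\bigr)
\asymp\prod_{i=1}^{\ell-1}(1+x_i^2)^{-1}.
$$
The Fourier transform of $\psi$ has compact support.

First let $G$ be continuous, with $G\ll\psi$ and with $\widehat G$ of compact
support. Poisson summation gives
$$
R_\ell(G,N)=\widehat G(\mathbf 0)+O(1/N)+E_N(\alpha),
$$
where
$$
E_N(\alpha)=N^{-\ell}\sum_{\vk\ne\mathbf 0}\widehat G(\vk/N)
\sum_{\vn}\e(j_1x_{n_1}+\ldots+j_\ell x_{n_\ell}).
$$
Here $j_i=k_i-k_{i-1}$ with $k_0=k_\ell=0$. The $j_i$ determine $\vk$, are $O(N)$,
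have sum zero and do not all vanish.

We expand $|E_N|^2$, integrate against $\mu$ and take absolute values, which
removes the shifts $y_n$. The resulting frequencies are combinations of $2\ell$
values $P(h_n)$ with $h_n\le N^{1+o(1)}$. We apply Theorem~\ref{thm:mean} to the
non-zero frequencies and Lemma~\ref{lem:zero} to the others, with $s=2\ell$ and
with $N^{1+o(1)}$ in place of $N$. For some $\eta>0$ independent of $G$, this gives
$$
\int|E_N(\alpha)|^2d\mu(\alpha)\ll N^{-\eta}.
$$
Put $N_i=\lceil i^{2/\eta}\rceil$. Then $\sum_i|E_{N_i}|^2$ is integrable, so
\begin{equation}\label{eq:subseq}
R_\ell(G,N_i)\to\int G\qquad\text{for $\mu$-almost all }\alpha.
\end{equation}

Let $\mathcal G$ be a countable dense subset of the real Schwartz space which
consists of functions with compactly supported Fourier transform. For
$\mu$-almost all $\alpha$, the limit~\eqref{eq:subseq} holds simultaneously for all
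functions $G+r\psi$ with $G\in\mathcal G$ and $r\in\Q$. Fix such an $\alpha$.

Let $f\ge0$ be continuous of compact support, and let $\varepsilon>0$ be rational.
There is $G\in\mathcal G$ such that $|f(u\vx)-G(\vx)|\le\varepsilon\psi(\vx)$ for
all $\vx$ and all $u$ close enough to $1$. Since $N_{i+1}/N_i\to1$, for large $i$
and $N_i\le N\le N_{i+1}$ we obtain
$$
N_iR_\ell(G-\varepsilon\psi,N_i)\le NR_\ell(f,N)
\le N_{i+1}R_\ell(G+\varepsilon\psi,N_{i+1}).
$$
Letting $N\to\infty$ and then $\varepsilon\to0$, we get $R_\ell(f,N)\to\int f$.
The case of general $f$ follows by linearity.

\section{Proofs of results on Weyl sums}

\subsection{Sparse values of a polynomial}

We look at digits in zones of geometrically increasing length, a device used by
Stewart~\cite{Ste}, and combine this with a determinant of the kind introduced by
Bombieri and Pila~\cite{BP}.

\begin{lemma}\label{lem:sparse}
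Let $t>0$ and $0<\varepsilon<1$. If the degree $d$ of $P\in\R[X]$ is large enough
in terms of $\mu$, $t$ and $\varepsilon$, then uniformly in $y\in\R$ we have
$$
\#\{N/2<n\le N:~T(P(n)+y)\le t\log N\}\ll N^{2\varepsilon}.
$$
\end{lemma}

\begin{proof}
Fix an integer $E>4(g+1)/\varepsilon$ and put $A_i=E^{2i}$. Let $I$ be a large
integer and assume that $d\ge A_I$. For $0\le i<I$ define
$$
Z_i=[(d-A_{i+1})M,(d-A_i)M),\qquad t_i=\frac{t}{(i+1)S},
$$
where $S=1+1/2+\ldots+1/I$. The zones $Z_i$ are disjoint and $\sum_it_i=t$. So for
each $n$ to be counted there is $i$ such that $P(n)+y$ has at most $t_i\log N$
non-zero digits in $Z_i$.

By~\eqref{eq:words}, the number of such words on $Z_i$ is at most $N^{\delta_i}$,
where
$$
\delta_i=t_i\log\bigl(C(1+A_{i+1}/t_i)\bigr)
\le t_i\log\bigl(C(1+1/t_i)\bigr)+\frac{2t\log E}{S}.
$$
Since $t_i\le t/S$ and $S\to\infty$ as $I\to\infty$, we can choose
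$I=I(\mu,t,\varepsilon)$ so that $\delta_i\le\varepsilon$ for all $i$.

Fix $i$ and a word on $Z_i$, and put $A=A_i$ and $h=AE^2=A_{i+1}$. It suffices to
show that an interval of length $N^{1-\varepsilon}$ contains fewer than $h$
integers $n\in(N/2,N]$ with this word.

For such $n$ write $\kappa(n)=\kappa_{(d-A)M}(P(n)+y)$. By~\eqref{eq:expand},
\begin{equation}\label{eq:nearcurve}
\kappa(n)-y'=Y\bigl(\phi(n/N)+O(N^{-h})\bigr).
\end{equation}
Here $y'$ and $Y$ do not depend on $n$, we have $|Y|\asymp N^A$, and $\phi(X)$ is
the monic multiple of $P(NX)$. The coefficients of $\phi(X)-X^d$ are $O(1/N)$.

Suppose that $n_1<\ldots<n_h$ are such integers, with
$n_h-n_1\le N^{1-\varepsilon}$. Put $x_r=n_r/N$ and consider the $h\times h$
determinant
$$
\Delta=\det\bigl(n_r^{\,j}\kappa(n_r)^l\bigr),
$$
whose rows are indexed by $r$ and whose columns are indexed by the pairs $(j,l)$
with $0\le j<AE$ and $0\le l<E$. Then $\Delta\in\cO$, and its other conjugates are
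$O(N^{AEh})$.

Column operations allow us to replace $\kappa(n_r)$ by $\kappa(n_r)-y'$. Hence,
by~\eqref{eq:nearcurve},
$$
\Delta=\Bigl(\prod_{j,l}N^jY^l\Bigr)\det\bigl(x_r^j\phi(x_r)^l+O(N^{-h})\bigr).
$$
In the last matrix we replace the $r$th row by the divided difference of the rows
at $x_1,\ldots,x_r$. This divides the determinant by
$$
\Pi=\prod_{r<r'}(x_{r'}-x_r).
$$
The points $x_r$ are $1/N$-separated, so the error terms become $O(1/N)$. The new
entries thus differ by $O(1/N)$ from the divided differences of the monomials
$X^{j+dl}$.

The exponents $j+dl$ are distinct, since $AE\le d$. The determinant of the divided
differences of these monomials is therefore, up to sign, a Schur polynomial in
$x_1,\ldots,x_h$. Such a polynomial is non-zero and has non-negative
coefficients, so its values on $[1/2,1]^h$ are of order one. It follows that
$$
0<|\Delta|\ll N^{2AEh}\Pi\le N^{2AEh-\varepsilon h^2/4}.
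$$
The norm of $\Delta$ is then a non-zero integer of size
$O(N^{AEh(g+1-\varepsilon E/4)})$. By the choice of $E$, this is impossible for
large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weyl}}

Since $|\hmu|$ is even, we may assume that $P$ has positive leading coefficient. By
dyadic decomposition, it is enough to prove~\eqref{eq:offdiag} for the pairs $m<n$
with $N/2<n\le N$.

Using~\eqref{eq:words}, choose $t_0=t_0(\mu)\in(0,1/c)$ so small that there are at
most $N^{1/10}$ words of length $9M$ with at most $t_0\log N$ non-zero letters. Let
$d=\deg P\ge8$ be large enough for Lemma~\ref{lem:sparse} to hold with $t=2/c$ and
$\varepsilon=\min\{ct_0/4,1/10\}$. Write $T=T(P(n)-P(m))$.

By~\eqref{eq:decay}, the pairs with $T>t\log N$ contribute $O(1)$. Applying
Lemma~\ref{lem:sparse} for each $m$, we see that the pairs with
$t_0\log N<T\le t\log N$ contribute
$$
O(N^{1+2\varepsilon-ct_0})=O(N^{1-ct_0/2}).
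$$

It remains to count the pairs with $T\le t_0\log N$. For these,
\eqref{eq:expand} with $k'=(d-8)M$ and $k=(d+1)M$ gives
\begin{equation}\label{eq:top}
P(n)-P(m)=y+O(N^{d-8}),
\end{equation}
where $y$ takes at most $N^{1/10}$ values.

{\bf Case 1: $m\le N^{1/2}$.} Lemma~\ref{lem:sparse} gives
$O(N^{1/2+2\varepsilon})$ pairs.

{\bf Case 2: $N^{1/2}<m\le N^{1-1/d}$.} Here $P(m)\ll N^{d-1}$, so each $y$ leaves
$O(1)$ values of $n$. For each of them we apply Lemma~\ref{lem:sparse} to $-P$ on
dyadic ranges of $m$, which is possible as $2t_0\le t$. We get
$O(N^{1/10+2\varepsilon})$ pairs.

{\bf Case 3: $m>N^{1-1/d}$.} Fix a value of $y$ which occurs, so that
$N^{d-1}\ll y\ll N^d$. For $N^{1-1/d}\le x\le N$, define $\Phi(x)>x$ by
$P(\Phi(x))=P(x)+y$. Then $\Phi(x)\ll N$ and $\Phi(x)-x\gg1$. Throughout the
relevant range we have $N^{d-2}\ll P'\ll N^{d-1}$, and the function
$\Psi=P''/(P')^2$ satisfies $-\Psi'\gg N^{-d-1}$. Implicit differentiation gives
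$$
\Phi''(x)=\frac{P'(x)^2}{P'(\Phi(x))}\bigl(\Psi(x)-\Psi(\Phi(x))\bigr)\gg N^{-4},
$$
whereas~\eqref{eq:top} gives $n=\Phi(m)+O(N^{-6})$. Hence all second divided
differences of the points $(m,n)$ are positive, and these points lie on a strictly
convex curve in $[1,N]^2$. By Jarn\'\i k's theorem~\cite{Jar}, such a curve has
$O(N^{2/3})$ integer points. We get $O(N^{1/10+2/3})$ pairs.

This proves~\eqref{eq:offdiag} with $\eta=\min\{ct_0/2,1/5\}$.

Expanding the square, we deduce that for any weights with $|a(N,n)|\le N^{o(1)}$,
$$
\int\Bigl|\sum_{n=1}^Na(N,n)\e(\alpha P(n))\Bigr|^2d\mu(\alpha)\le N^{1+o(1)}.
$$
By a theorem of Chen and Shparlinski~\cite[Theorem~2.5]{ChSh}, if a finite Borel
measure on $(\R/\Z)^d$ satisfies this mean square bound for Weyl sums with all such
weights, then for fixed weights $|a_n|\le n^{o(1)}$ the Weyl sums are at most
$N^{1/2+o(1)}$ almost everywhere. We apply this to the image of $\mu$ under the map
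which sends $\alpha$ to the non-constant coefficients of $\alpha P$ modulo one.
This completes the proof.

\section{Comments}

The proofs use only the bound~\eqref{eq:decay} for $|\hmu|$. All our results
therefore remain true for the convolution of an admissible measure with any
probability measure.

The degrees which we require are very large, and we have not tried to optimise
them. The method says nothing about small degrees, such as the pair correlation of
$\alpha n^3$ on the middle-third Cantor set. Since the degree grows with $\ell$, it
also does not give the exponential gap distribution for any single polynomial.

Finally, Lemmas~\ref{lem:digits} and~\ref{lem:height} rely on a single algebraic
base $\beta$. Self-similar measures with transcendental ratios, or with
multiplicatively independent ratios such as $1/2$ and $1/3$, are not covered, and
it would be interesting to include them.

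\end{document}
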